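\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{mechanism}{Mechanism}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\SC}{\mathrm{SC}}

\begin{document}

\title{Deterministic Weighted-Tournament Voting\\ with Metric Distortion at Most $3.738$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A weighted-tournament rule, or C2 rule, elects a candidate from the outcomes of the pairwise votes alone.
In the metric model, preferences come from hidden distances, and the distortion of a rule is the largest factor by which the winner's total distance to the voters can exceed the optimum.
Lin and Wang (2026) placed the best distortion of a deterministic C2 rule between $3.1828$ and $1+2\sqrt2\approx3.8284$.
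We give a polynomial-time deterministic C2 rule with distortion at most $3.738$ for any number of candidates.
Earlier rules compare two candidates through one proxy.
Ours averages the bounds obtained from two proxies, so that the slack of one can offset the deficit of the other.
The proof is self-contained and needs no computer assistance.
\end{abstract}

\section{Introduction}\label{sec:introduction}

A ballot records which candidates a voter prefers, but not by how much.
\emph{Distortion}, defined by Procaccia and Rosenschein~\cite{PR06}, measures what a voting rule loses by not seeing these intensities.
Anshelevich et al.~\cite{ABEPS18} proposed the metric version of the question.
There, preferences are induced by distances in a space that the rule cannot see, and the rule should elect a candidate whose total distance to the voters is nearly minimal.
With access to the complete rankings, a deterministic rule can guarantee a factor of $3$, and no better~\cite{ABEPS18,GHS20,KK22}.

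Many familiar rules, among them Borda, Copeland and Ranked Pairs, use much less than the complete rankings.
They depend only on the \emph{weighted tournament}, which gives the share of the electorate on each side of every pairwise vote.
Rules of this kind are called \emph{C2 rules}.
Their optimal distortion is $3$ if randomization is allowed~\cite{GKM17,CRWW24}, and it is unknown if the rule must be deterministic.

The first deterministic guarantee was the bound of $5$ for Copeland~\cite{ABEPS18}.
Munagala and Wang~\cite{MW19} lowered it to $2+\sqrt5\approx4.2361$ with the weighted uncovered set.
Charikar, Ramakrishnan, Tan and Wang~\cite{CRTW25} reached $3.9312$ with the Unblanketed Set rule, and showed that no deterministic C2 rule does better than $3.1128$.
Lin and Wang~\cite{LW26} then obtained $1+2\sqrt2\approx3.8284$ with the Path-Unblanketed Set rule and raised the lower bound to $3.1828$.
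To our knowledge, these are the best bounds in the literature.

The last two rules rest on the same cost comparison~\cite[Corollary~4.3]{CRTW25}.
It bounds the cost of a candidate $j$ against that of a rival $i$ through a single \emph{proxy}, which must satisfy an inequality for every cut between $i$ and $j$.
Lin and Wang suggest that a comparison with several proxies might be stronger.
We show that two proxies already lead to a better rule.

\subsection{Our Contributions}

We define the \emph{Two-Proxy rule} and prove that it is a polynomial-time deterministic C2 rule with distortion at most $3.738$ (Theorem~\ref{thm:main}).

Every proxy gives a lower bound on the optimal cost in the form of an integral over cuts.
An average of two such bounds is again a lower bound, so it is enough for the required inequality to hold on average at each cut (Section~\ref{subsec:rule}).
The main task is to show that some candidate passes this test against every rival.
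Otherwise the failed comparisons contain a cycle.
We define covering relations with two thresholds (Section~\ref{subsec:cover}) and find a candidate $a$ on the cycle that covers no other candidate on it in either of two senses (Section~\ref{subsec:expansion}).
This step adapts the cyclic expansion argument of~\cite{LW26}.
The candidate $a$ is our first proxy.
Our second proxy $b$ is the last candidate on the cycle that $a$ covers in a third sense.
We then walk along the cycle from $b$, adjusting the weights of the two proxies as we go, until we reach a supposedly failed comparison that they certify (Section~\ref{subsec:proxies}).

We do not determine the optimal distortion, and we do not improve the lower bound of~\cite{LW26}.

\subsection{Additional Related Work}

Our cost estimates use the biased-metric framework, which Charikar and Ramakrishnan~\cite{CR22} introduced and Charikar, Ramakrishnan, Wang and Wu~\cite{CRWW24} expressed in terms of integrals over cuts.
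The comparison of~\cite{CRTW25} is derived in this framework, and it has also been applied to rules that use a bounded amount of randomness~\cite{CGRW26}.
For randomized rules with complete rankings, the optimal distortion lies between $2.11264$~\cite{CR22} and $2.1248$~\cite{CFHRWY26}.
Rules that see aggregate preferences over larger tuples of candidates are studied in~\cite{CRTW25,CFHRWY26}.

The covering relations below descend from the uncovered set of a tournament~\cite{Mil80} and from the weighted variant in~\cite{MW19}.
D\"oring and Peters~\cite{DP24} study a different weighted covering relation.

\section{Preliminaries}\label{sec:preliminaries}

An election has $n$ voters, forming a set $V$, and $m$ candidates, forming a set $C$.
Voter $v$ has a strict ranking $\succ_v$ of $C$, and $a\succeq_v b$ means that $a\succ_v b$ or $a=b$.
For $a,b\in C$, let
\[
    w_{ab}=\frac{|\{v\in V:a\succeq_v b\}|}{n},
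    \qquad
    \delta(a,b)=1-w_{ab}.
\]
The matrix $(w_{ab})$ is the weighted tournament, and a deterministic C2 rule is a map from weighted tournaments to candidates.
Note that our diagonal convention is $w_{aa}=1$.

The number $\delta(a,b)$ is the fraction of voters who strictly prefer $b$ to $a$.
Hence $\delta(a,a)=0$, and for $a\ne b$ we have $\delta(a,b)=w_{ba}=1-\delta(b,a)$.
A voter who prefers $c$ to $a$ must prefer $b$ to $a$ or $c$ to $b$, so
\begin{equation}\label{eq:triangle}
    \delta(a,c)\le\delta(a,b)+\delta(b,c)
    \qquad\text{for all }a,b,c\in C.
\end{equation}
It helps to think of $\delta$ as a directed distance that is small when the first candidate beats the second heavily.

A pseudo-metric $d$ on $V\cup C$ is \emph{consistent} with the election if $d(v,a)\le d(v,b)$ whenever $a\succ_v b$.
The \emph{social cost} of $c\in C$ is $\SC(c,d)=\sum_{v\in V}d(v,c)$.
A rule has \emph{distortion at most $\alpha$} if, in every election and for every consistent $d$, its winner $j$ satisfies $\SC(j,d)\le\alpha\,\SC(i,d)$ for all $i\in C$.

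\section{Upper Bound for Deterministic C2 Rules}\label{sec:upper-bound}

We first recall the test used by Lin and Wang~\cite{LW26}, which has a parameter $\lambda\ge1$.
A candidate $j$ passes it against a rival $i$ if some proxy $k\ne j$ meets two requirements.
First, $k=i$ or $w_{ij}\le\lambda w_{ki}$.
Second, there is a sequence $j=u_0,u_1,\dots,u_h=k$ with $w_{u_{t+1},j}\le\lambda w_{u_t,k}$ for all $t<h$.
They prove that for $\lambda=\sqrt2$ some candidate passes against all rivals.
Our test imposes similar requirements on a weighted average of two proxies.

\subsection{The Two-Proxy Rule}\label{subsec:rule}

For $j\in C$ and $f\in(0,1]$, let
\[
    N(j,f)=\{u\in C:\delta(j,u)<f\}.
\]
This set consists of $j$ and the candidates that fewer than an $f$ fraction of the voters prefer to $j$.
For $k\in C$, let
\[
    R_k(j,f)=
    \begin{cases}
        \max_{u\in N(j,f)}\delta(k,u)&\text{if }k\notin N(j,f),\\
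        1&\text{if }k\in N(j,f).
    \end{cases}
\]
Since $j\in N(j,f)$, we always have
\begin{equation}\label{eq:R-trivial}
    R_k(j,f)\ge\delta(k,j).
\end{equation}

\begin{definition}[Certificates]\label{def:certificate}
Fix $\lambda\ge1$ and distinct $i,j\in C$.
A \emph{$\lambda$-certificate for $(i,j)$} is a triple $(a,b,\tau)$, where $a,b\in C\setminus\{j\}$ and $\tau\in[0,1]$, such that
\begin{align}
    w_{ij}&\le\lambda\bigl(\tau w_{ai}+(1-\tau)w_{bi}\bigr),
    \tag{A}\label{eq:A}\\
    w_{bj}&\le\lambda w_{ab},
    \tag{B}\label{eq:B}\\
    f&\le\lambda\bigl(\tau R_a(j,f)+(1-\tau)\min\{R_b(j,f),w_{bi}\}\bigr)
    \quad\text{for all }f\in(0,w_{aj}].
    \tag{C}\label{eq:C}
\end{align}
The proxies $a$ and $b$ may coincide, and either may equal $i$.
A candidate $j$ is \emph{$\lambda$-certified} if $(i,j)$ has a $\lambda$-certificate for every $i\ne j$.
\end{definition}

If $j$ passes the test of~\cite{LW26} against $i$ with proxy $k$, then $(k,k,1)$ is a certificate.
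Indeed, \eqref{eq:A} and \eqref{eq:B} are immediate, and \eqref{eq:C} follows from a step at which the sequence leaves $N(j,f)$.

\begin{mechanism}[$\lambda$-Two-Proxy Rule]\label{mech:two-proxy}
Fix an order of the candidates, and elect the first one that is $\lambda$-certified.
\end{mechanism}

\begin{theorem}\label{thm:main}
For $\lambda=1.369$, every election has a $\lambda$-certified candidate.
With this parameter, the Two-Proxy rule is a deterministic C2 rule that runs in polynomial time and has distortion at most $1+2\lambda=3.738$.
\end{theorem}

We start with the cost guarantee.
The estimates \eqref{eq:excess} and \eqref{eq:pivot} below are biased-metric bounds in the style of~\cite{CRWW24,CRTW25}, and we prove them for completeness.
The new step is to average \eqref{eq:pivot} over two proxies before comparing integrands.

\begin{lemma}\label{lem:cost}
If $(i,j)$ has a $\lambda$-certificate, then $\SC(j,d)\le(1+2\lambda)\SC(i,d)$ for every consistent $d$.
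\end{lemma}

\begin{proof}
Put $x_u=d(i,u)$ for $u\in C$.
For $0\le t<x_j$, let $I_t=\{u\in C:x_u\le t\}$ and $J_t=C\setminus I_t$, so that $i\in I_t$ and $j\in J_t$.
Define
\[
    \varphi(t)=\min_{u\in I_t}w_{uj},
    \qquad
    \pi_k(t)=
    \begin{cases}
        \max_{u\in J_t}w_{uk}&\text{if }k\in I_t,\\
        \max_{u\in I_t}w_{ku}&\text{if }k\in J_t.
    \end{cases}
\]

Fix a voter $v$.
If $j\succeq_v u$, then $d(v,j)\le d(v,u)\le d(v,i)+x_u$.
Hence $d(v,j)-d(v,i)$ is at most $\min\{x_u:j\succeq_v u\}$.
This minimum is the measure of the set of $t\in[0,x_j)$ for which $v$ prefers every member of $I_t$ to $j$.
For each $t$, at most a $\varphi(t)$ fraction of the voters do so.
Therefore
\begin{equation}\label{eq:excess}
    \frac{\SC(j,d)-\SC(i,d)}{n}\le\int_0^{x_j}\varphi(t)\,dt.
\end{equation}

Next, fix $k\in C$ and a voter $v$.
Choose $p\succeq_v k$ with $x_p$ as large as possible, and $q$ with $k\succeq_v q$ and $x_q$ as small as possible.
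Then
\[
    x_p\le d(v,i)+d(v,p)\le d(v,i)+d(v,q)\le2d(v,i)+x_q.
\]
Suppose that $v$ prefers some member of $J_t$ to $k\in I_t$, or prefers $k\in J_t$ to some member of $I_t$.
In both cases $t\in[x_q,x_p)$, an interval of length at most $2d(v,i)$.
For each $t$, at least a $\pi_k(t)$ fraction of the voters have such a preference.
Averaging over voters gives
\begin{equation}\label{eq:pivot}
    \int_0^{x_j}\pi_k(t)\,dt\le\frac{2\,\SC(i,d)}{n}.
\end{equation}

Let $(a,b,\tau)$ be a certificate.
By \eqref{eq:excess} and \eqref{eq:pivot}, it is enough to show that
\begin{equation}\label{eq:pointwise}
    \varphi(t)\le\lambda\bigl(\tau\pi_a(t)+(1-\tau)\pi_b(t)\bigr)
    \qquad\text{for all }t\in[0,x_j).
\end{equation}
Write $f=\varphi(t)$ and assume $f>0$, since otherwise there is nothing to prove.
\begin{itemize}
    \item If $a,b\in J_t$, then $f\le w_{ij}$, $\pi_a(t)\ge w_{ai}$ and $\pi_b(t)\ge w_{bi}$, so \eqref{eq:A} applies.
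    \item If $a\in J_t$ and $b\in I_t$, then $f\le w_{bj}$ and $\pi_a(t),\pi_b(t)\ge w_{ab}$, so \eqref{eq:B} applies.
    \item If $a\in I_t$, then $f\le w_{aj}$.
    Every $u\in I_t$ has $\delta(j,u)=w_{uj}\ge f$, so $N(j,f)\subseteq J_t$.
    It follows that $\pi_a(t)\ge R_a(j,f)$.
    In the same way, $\pi_b(t)\ge R_b(j,f)$ if $b\in I_t$, while $\pi_b(t)\ge w_{bi}$ if $b\in J_t$.
    So \eqref{eq:C} applies.
\end{itemize}
This proves \eqref{eq:pointwise}.
\end{proof}

The rest of the section shows that a certified candidate exists.

\subsection{Bad Cycles and Covering}\label{subsec:cover}

A pair $(i,j)$ of distinct candidates is \emph{bad} if it has no $\lambda$-certificate.
As in~\cite{CRTW25,LW26}, the absence of a winner produces a cycle of bad pairs.

\begin{lemma}\label{lem:bad-cycle}
Every bad pair $(i,j)$ has $w_{ij}>\frac12$.
If no candidate is $\lambda$-certified, then there are distinct candidates $c_0,\dots,c_{q-1}$, with $q\ge2$, such that the pairs $(c_0,c_1),\dots,(c_{q-2},c_{q-1}),(c_{q-1},c_0)$ are all bad.
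\end{lemma}

\begin{proof}
If $w_{ij}\le\frac12$, then $(i,i,1)$ is a certificate.
Conditions \eqref{eq:A} and \eqref{eq:B} hold because $w_{ii}=1$, and \eqref{eq:C} holds because $R_i(j,f)\ge\delta(i,j)\ge\frac12\ge f$.
If no candidate is certified, then every vertex of the finite directed graph of bad pairs has an incoming arc, so this graph has a cycle.
\end{proof}

The following relations describe the ways in which $R_k(j,f)$ can be small.

\begin{definition}[Covering]
Let $g,f\in(0,1)$.
A candidate $a$ \emph{$(g,f)$-covers} a candidate $b$ if $\delta(b,a)>f$ and every $u\in C$ with $\delta(b,u)\le f$ satisfies $\delta(a,u)<g$.
\end{definition}

No candidate covers itself.
If $a$ $(g,f)$-covers $b$, then taking $u=b$ shows that $\delta(a,b)<g$.

\begin{lemma}\label{lem:cover}
The covering relations have the following properties.
\begin{enumerate}
    \item If $a$ $(g,f)$-covers $b$ and $b$ $(f,h)$-covers $c$, then $a$ $(g,h)$-covers $c$.
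    \item If $a$ $(g,f)$-covers $b$, then for every $u\in C$,
    \begin{align}
        \delta(a,u)\ge g&\quad\Longrightarrow\quad\delta(b,u)>f,
        \label{eq:forward}\\
        \delta(u,b)\ge1-f&\quad\Longrightarrow\quad\delta(u,a)>1-g.
        \label{eq:backward}
    \end{align}
    \item If $k$ does not $(g,h)$-cover $j$, then $R_k(j,f)\ge g$ for all $f\in(h,1]$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), let $\delta(c,u)\le h$.
Then $\delta(b,u)<f$, so $\delta(a,u)<g$.
Moreover $u\ne a$, because $\delta(b,a)>f$.
Hence $\delta(c,a)>h$, as required.

For (2), implication \eqref{eq:forward} is the contrapositive of the second condition in the definition.
Under the hypothesis of \eqref{eq:backward} we have $u\ne b$, so $\delta(b,u)\le f$.
Then $u\ne a$ and $\delta(a,u)<g$, which gives $\delta(u,a)>1-g$.

For (3), we may assume $k\notin N(j,f)$, since otherwise $R_k(j,f)=1$.
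Then $\delta(j,k)\ge f>h$.
As $k$ does not $(g,h)$-cover $j$, some $u$ has $\delta(j,u)\le h$ and $\delta(k,u)\ge g$.
This $u$ belongs to $N(j,f)$.
\end{proof}

\subsection{Cyclic Expansion}\label{subsec:expansion}

By Lemma~\ref{lem:cover}(1), the $(\theta,\theta)$-covering relation is acyclic.
We show that it stays acyclic when a second relation is added.
The proof moves the two ends of a pair around a cycle in opposite directions, an idea taken from the Cyclic Expansion section of~\cite{LW26}.

\begin{lemma}\label{lem:expansion}
Let $\frac12<\theta<1$.
Every nonempty set $S\subseteq C$ contains a candidate that neither $(\theta,\theta)$-covers nor $(1-\theta,\frac12)$-covers any member of $S$.
\end{lemma}

\begin{proof}
Otherwise there is a directed cycle in which every arc is a $(\theta,\theta)$-cover or a $(1-\theta,\frac12)$-cover.
Assign one of these two types to each arc.
By acyclicity of the first relation, the number $s$ of arcs of the second type is positive.
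List them in cyclic order as $a_t\to b_t$, where $t\in\mathbb Z$ and indices are periodic modulo $s$.
By Lemma~\ref{lem:cover}(1), for every $t$, either $b_t=a_{t+1}$ or $b_t$ $(\theta,\theta)$-covers $a_{t+1}$.

We have $\delta(a_0,b_0)<1-\theta$, so $\delta(b_0,a_0)>\theta$.
Suppose that $\delta(b_t,a_{-t})>\theta$ for some $t\ge0$.
Then we obtain, in order,
\begin{align*}
    \delta(a_{t+1},a_{-t})&>\theta
        &&\text{by \eqref{eq:forward} for }b_t\to a_{t+1},\\
    \delta(a_{t+1},b_{-t-1})&>1-\theta
        &&\text{by \eqref{eq:backward} for }b_{-t-1}\to a_{-t},\\
    \delta(b_{t+1},b_{-t-1})&>\tfrac12
        &&\text{by \eqref{eq:forward} for }a_{t+1}\to b_{t+1},\\
    \delta(b_{t+1},a_{-t-1})&>\theta
        &&\text{by \eqref{eq:backward} for }a_{-t-1}\to b_{-t-1}.
\end{align*}
The second line uses $\theta>1-\theta$.
If $b_t=a_{t+1}$ or $b_{-t-1}=a_{-t}$, the corresponding line holds trivially.
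By induction, all four inequalities hold for every $t\ge0$.
For $t=s-1$, the third reads $\delta(b_s,b_{-s})>\frac12$.
This is impossible, because $b_s=b_{-s}$.
\end{proof}

\subsection{Choosing the Proxies}\label{subsec:proxies}

From now on $\lambda=1.369$ and $\theta=0.561$.
We use the constants
\[
    \zeta=\lambda-1,\qquad
    \ell=1-\frac1\lambda,\qquad
    \gamma=\frac1{2\lambda},\qquad
    \eta=\frac12-\zeta,\qquad
    \kappa=\lambda(\gamma-\eta),\qquad
    \tau_0=\frac{\ell-\eta}{\gamma-\eta}.
\]
The values $\zeta=0.369$, $\eta=0.131$, $\kappa=0.320661$ and $\kappa\tau_0=0.189661$ are exact.
Also $\ell=0.2695\ldots$, $\gamma=0.3652\ldots$ and $\tau_0=0.591\ldots$, so
\begin{equation}\label{eq:order}
    0<2\eta<\ell<\gamma<\zeta<1-\theta<\tfrac12<\theta<1-2\eta.
\end{equation}
The definitions give the identities
\begin{equation}\label{eq:identities}
    \lambda\ell=\zeta,\qquad
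    \lambda(1-\gamma)=1-\eta,\qquad
    \tau_0\gamma+(1-\tau_0)\eta=\ell,\qquad
    \kappa(1-\tau_0)=\eta.
\end{equation}
Two numerical inequalities are needed.

\begin{lemma}\label{lem:numerical}
For every $x\in[\tau_0,1]$,
\begin{align}
    \lambda\bigl(x(1-\theta)+(1-x)\zeta\bigr)&>\theta,
    \label{eq:num-one}\\
    \lambda\bigl(x\theta+(1-x)\zeta\bigr)&>1-\frac{\ell-(1-x)\bigl(\eta+\kappa(x-\tau_0)\bigr)}{x}.
    \label{eq:num-two}
\end{align}
\end{lemma}

\begin{proof}
The left side of \eqref{eq:num-one} is $1.369\,(0.369+0.07x)\ge1.369\cdot0.4103>0.561$.
After multiplication by $x$, the difference between the two sides of \eqref{eq:num-two} is
\begin{multline*}
    0.262848x^2+0.505161x-x+\ell-(1-x)(0.320661x-0.058661)\\
    =0.583509x^2-0.874161x+(\ell+0.058661).
\end{multline*}
The constant term exceeds $0.3281$, and $0.874161^2<0.7642<0.7657<4\cdot0.5835\cdot0.3281$.
So the quadratic has negative discriminant and is positive everywhere.
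\end{proof}

Suppose that no candidate is $\lambda$-certified, and take a cycle $c_0,\dots,c_{q-1}$ as in Lemma~\ref{lem:bad-cycle}.
Apply Lemma~\ref{lem:expansion} to its vertex set, and rotate the indices so that the resulting candidate is $a=c_0$.
Let $s$ be the largest index in $\{1,\dots,q-1\}$ such that $a$ $(\gamma,\zeta)$-covers $c_s$, or $s=0$ if there is no such index.
Set $b=c_s$.

\begin{lemma}\label{lem:proxies}
Every $u\in C$ with $\delta(b,u)\le2\eta$ satisfies $\delta(a,u)<\gamma$.
In particular, $\delta(a,b)<\gamma$.
Moreover, if $j=c_t$ with $s<t\le q-1$, then the following lower bounds hold for $f\in(0,1]$.
\begin{center}
\begin{tabular}{lcc}
    \toprule
    & $R_a(j,f)$ & $R_b(j,f)$\\
    \midrule
    all $f$ & $\delta(a,j)$ & $\delta(b,j)$\\
    $f>\zeta$ & $\gamma$ & $\gamma$\\
    $f>1/2$ & $1-\theta$ & $\zeta$\\
    $f>\theta$ & $\theta$ & $\zeta$\\
    \bottomrule
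\end{tabular}
\end{center}
\end{lemma}

\begin{proof}
If $b=a$, the first claim follows from $2\eta<\gamma$.
Otherwise it follows from $2\eta<\zeta$ and the fact that $a$ $(\gamma,\zeta)$-covers $b$.

The first row of the table is \eqref{eq:R-trivial}.
By the choice of $s$, the candidate $a$ does not $(\gamma,\zeta)$-cover $j$.
By the choice of $a$, it neither $(1-\theta,\frac12)$-covers nor $(\theta,\theta)$-covers $j$.
Lemma~\ref{lem:cover}(3) gives the remaining bounds on $R_a$.
If $b=a$, they imply the bounds on $R_b$, by \eqref{eq:order}.
If $b\ne a$, then $b$ does not $(\zeta,\zeta)$-cover $j$, since otherwise $a$ would $(\gamma,\zeta)$-cover $j$ by Lemma~\ref{lem:cover}(1).
Hence $R_b(j,f)\ge\zeta>\gamma$ for all $f>\zeta$.
\end{proof}

Neither proxy suffices alone.
The proxy $a$ has strong bounds in the table, but its distance $\delta(a,i)$ to a later candidate $i$ may exceed $\ell$, which is too much for \eqref{eq:A}.
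The proxy $b$ is close to the candidates just after it, but its bounds are too weak for \eqref{eq:C}.
We therefore look for a step of the cycle at which a weighted average of the two distances crosses $\ell$.
The weight on $a$ will be given by the function
\[
    T(y)=\min\Bigl\{1,\ \tau_0+\frac{\max\{y-\eta,0\}}{\kappa}\Bigr\},
\]
evaluated at the distance from $b$.
This function is nondecreasing and $\frac1\kappa$-Lipschitz, and it takes values in $[\tau_0,1]$.
By \eqref{eq:identities}, $T(y)<1$ if and only if $y<2\eta$.

\begin{lemma}\label{lem:crossing}
There is an index $t$ with $s<t\le q-1$ and a weight $\tau\in[\tau_0,1]$ with the following properties.
Write $i=c_{t-1}$, $j=c_t$, and
\[
    P=\delta(a,i),\qquad Q=\delta(b,i),\qquad P'=\delta(a,j),\qquad Q'=\delta(b,j).
\]
Then $Q'\ge\eta$, either $\tau=1$ or $Q,Q'<2\eta$, and
\begin{align}
    \tau P+(1-\tau)Q&\le\ell+\frac{\delta(i,j)}{\lambda},
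    \label{eq:before}\\
    \tau P'+(1-\tau)Q'&>\ell,
    \label{eq:after}\\
    \lambda\bigl(\tau\theta+(1-\tau)\zeta\bigr)&>1-P'.
    \label{eq:high}
\end{align}
\end{lemma}

\begin{proof}
Call a candidate $u$ \emph{far} if
\[
    \delta(b,u)\ge\eta
    \quad\text{and}\quad
    x\,\delta(a,u)+(1-x)\,\delta(b,u)>\ell,
    \qquad\text{where }x=T(\delta(b,u)).
\]
The candidate $c_s=b$ is not far.
Since $(c_{q-1},a)$ is bad, Lemma~\ref{lem:bad-cycle} gives $\delta(a,c_{q-1})>\frac12$.
Then $\delta(b,c_{q-1})>2\eta$ by Lemma~\ref{lem:proxies}, so $x=1$ for this candidate, and it is far.
Let $t>s$ be the first index such that $j=c_t$ is far.
Then $i=c_{t-1}$ is not far, and $Q'\ge\eta$.
Put
\[
    \tau^-=T(Q),\qquad \tau^+=T(Q'),\qquad \tau=\max\{\tau^-,\tau^+\}.
\]
If $\tau<1$, then $Q,Q'<2\eta$.

\emph{Proof of \eqref{eq:before}.}
If $Q\ge2\eta$, then $\tau=\tau^-=1$, and $P\le\ell$ because $i$ is not far.
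Now let $Q<2\eta$, so that $P<\gamma$ by Lemma~\ref{lem:proxies}.
With $\bar Q=\max\{Q,\eta\}$, we have
\[
    \tau^-P+(1-\tau^-)\bar Q\le\ell.
\]
For $Q\ge\eta$, this holds because $i$ is not far.
For $Q<\eta$, it holds because $\tau^-=\tau_0$ and $\tau_0\gamma+(1-\tau_0)\eta=\ell$.
By \eqref{eq:triangle}, $Q'\le Q+\delta(i,j)$, so $0\le\tau-\tau^-\le\delta(i,j)/\kappa$.
Since $P-\bar Q\le\gamma-\eta=\kappa/\lambda$, we conclude that
\[
    \tau P+(1-\tau)Q
    \le\tau P+(1-\tau)\bar Q
    \le\ell+(\tau-\tau^-)(P-\bar Q)
    \le\ell+\frac{\delta(i,j)}{\lambda}.
\]

\emph{Proof of \eqref{eq:after}.}
Because $j$ is far,
\begin{equation}\label{eq:far}
    \tau^+P'+(1-\tau^+)Q'>\ell.
\end{equation}
This settles the case $\tau=\tau^+$.
If $\tau>\tau^+$, then $\tau^+<1$, so $Q'<2\eta<\ell$, and \eqref{eq:far} forces $P'>\ell>Q'$.
Raising the weight of $P'$ from $\tau^+$ to $\tau$ therefore preserves the inequality.

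\emph{Proof of \eqref{eq:high}.}
If $\tau^+<1$, then $Q'=\eta+\kappa(\tau^+-\tau_0)$, since $Q'\ge\eta$.
If $\tau^+=1$, then $Q'$ has coefficient zero in \eqref{eq:far}.
In both cases, \eqref{eq:far} gives
\[
    P'>\frac{\ell-(1-\tau^+)\bigl(\eta+\kappa(\tau^+-\tau_0)\bigr)}{\tau^+}.
\]
By \eqref{eq:num-two}, $1-P'<\lambda\bigl(\tau^+\theta+(1-\tau^+)\zeta\bigr)$.
As $\tau\ge\tau^+$ and $\theta>\zeta$, inequality \eqref{eq:high} follows.
\end{proof}

\begin{lemma}\label{lem:contradiction}
With the notation of Lemma~\ref{lem:crossing}, $(a,b,\tau)$ is a $\lambda$-certificate for $(i,j)$.
\end{lemma}

\begin{proof}
Since $0\le s<t\le q-1$, both proxies differ from $j$.
By \eqref{eq:before},
\[
    \lambda\bigl(\tau w_{ai}+(1-\tau)w_{bi}\bigr)
    =\lambda\bigl(1-\tau P-(1-\tau)Q\bigr)
    \ge\lambda(1-\ell)-\delta(i,j)=w_{ij},
\]
which is \eqref{eq:A}.
By \eqref{eq:identities} and Lemma~\ref{lem:proxies},
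\[
    w_{bj}=1-Q'\le1-\eta=\lambda(1-\gamma)\le\lambda w_{ab},
\]
which is \eqref{eq:B}.

For \eqref{eq:C}, fix $f$ with $0<f\le w_{aj}=1-P'$, and let $H$ denote the right side of \eqref{eq:C}.
If $\tau<1$, then $w_{bi}=1-Q>1-2\eta>\zeta$ and $Q'<2\eta<\zeta$.
So every lower bound on $R_b(j,f)$ in Lemma~\ref{lem:proxies} is also a lower bound on $\min\{R_b(j,f),w_{bi}\}$.
If $\tau=1$, this minimum has coefficient zero.
In either case we may substitute the entries of the table into $H$.
\begin{itemize}
    \item If $f\le\zeta$, then $H\ge\lambda\bigl(\tau P'+(1-\tau)Q'\bigr)>\lambda\ell=\zeta\ge f$, by \eqref{eq:after}.
    \item If $\zeta<f\le\frac12$, then $H\ge\lambda\gamma=\frac12\ge f$.
    \item If $\frac12<f\le\theta$, then $H\ge\lambda\bigl(\tau(1-\theta)+(1-\tau)\zeta\bigr)>\theta\ge f$, by \eqref{eq:num-one}.
    \item If $f>\theta$, then $H\ge\lambda\bigl(\tau\theta+(1-\tau)\zeta\bigr)>1-P'\ge f$, by \eqref{eq:high}.
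\end{itemize}
Thus \eqref{eq:C} holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If no candidate were $\lambda$-certified, Lemmas~\ref{lem:crossing} and~\ref{lem:contradiction} would give a certificate for a pair $(c_{t-1},c_t)$ of the bad cycle.
This is a contradiction, so the rule always has a winner.
Certificates depend only on the weighted tournament, so it is a deterministic C2 rule.
Its winner has a certificate against every rival, and Lemma~\ref{lem:cost} bounds the distortion by $1+2\lambda=3.738$.

It remains to bound the running time.
If $0<f\le w_{aj}=\delta(j,a)$, then raising $f$ to the smallest value $\delta(j,u)\ge f$ leaves $N(j,f)$ unchanged and keeps $f\le w_{aj}$.
It therefore suffices to check \eqref{eq:C} at the at most $m$ values of the form $\delta(j,u)$.
The corresponding numbers $R_k(j,f)$ can all be computed with $O(m^4)$ operations.
For fixed $i,j,a,b$, conditions \eqref{eq:A}--\eqref{eq:C} are then $O(m)$ linear inequalities in the single unknown $\tau$, with rational coefficients.
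Hence all certified candidates can be found with $O(m^5)$ arithmetic operations on numbers of polynomial length.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

Averaging two proxies lowers the distortion of deterministic C2 rules from $1+2\sqrt2$ to $3.738$, with a rule that still runs in polynomial time.
Together with the lower bound of Lin and Wang~\cite{LW26}, this places the optimal distortion between $3.1828$ and $3.738$.

The exact value is still open, and tuning our constants will not find it.
The proof of Lemma~\ref{lem:proxies} uses $\gamma\le\zeta$, which is equivalent to $1+2\lambda\ge2+\sqrt3\approx3.732$, so a substantially smaller bound needs a different argument.
Inequality \eqref{eq:pivot} may be averaged over any distribution of proxies, and it would be interesting to know how much a third proxy helps.
Our existence proof also uses only the identities $w_{ab}+w_{ba}=1$ for $a\ne b$ and the triangle inequality \eqref{eq:triangle}, whereas tournaments that come from rankings satisfy many further constraints.

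\section*{AI Use Statement}
The results and text of this paper were produced by an AI system.
No proof depends on a computer calculation.

\end{document}
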